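\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fM}{\mathfrak M}
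\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\dlog}{d\log}
\newcommand{\an}{\mathrm{an}}

\begin{document}

\title[Stable reduction of elliptic surfaces in all characteristics]
{Explicit stable reduction of elliptic surfaces with sections in all characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the stable limit of a one-parameter family of elliptic surfaces with section over an arbitrary discrete valuation ring. The base curve may have any genus, and the section and the marked fibres may have any weights. In characteristic zero this was done by La Nave, Ascher--Bejleri and Inchiostro. In residue characteristics $2$ and $3$ the answer is different: the limit can have quasi-elliptic components, and it is not governed by the $j$-map. We replace twisted stable maps by certain Weierstrass fibrations over twisted curves, which form a proper stack over $\ZZ$. We replace the sequence of flips by a formula for the log canonical ring of the limit.
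\end{abstract}

\maketitle

\section{Introduction}

\subsection{Description of the problem}

\begin{definition}
A {\bf Weierstrass fibration} is a flat proper morphism $\pi:X\to C$ whose geometric fibres are integral curves of arithmetic genus one, together with a section $Q$ in the smooth locus of $\pi$. Its {\bf Hodge bundle} is $\cL=\pi_*\omega_{X/C}$.

A {\bf weighted pair} is a pair $(X,sQ+\pi^*A)$, where $C$ is a smooth projective curve, $s\in(0,1]$ is rational, and $A$ is a $\QQ$-divisor on $C$ with coefficients in $[0,1]$. We exclude only the case in which, after extending the ground field to its algebraic closure, the generic fibre is the curve $y^2=x^3$ over the function field of $C$.
\end{definition}

Let $R$ be a discrete valuation ring (DVR) with fraction field $K$, and take the log canonical model of a weighted pair of log general type over $K$. The problem is to extend it, after a finite extension of $K$, to a family of stable pairs over $R$, and to say what the central fibre is.

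\subsection{Previous work}

La Nave \cite[\S8]{LN} solved the problem for $s=1$ and $A=0$. He takes a limit of twisted stable maps to $\overline{\cM}_{1,1}$, following Abramovich and Vistoli \cite{AV}, and then performs explicit toric flips and contractions. Ascher and Bejleri \cite{AB1,AB2} added weighted fibres, and Inchiostro \cite{In} added a weight on the section. For a rational base curve, \cite{BFF} turns the procedure into an algorithm on decorated trees. Inchiostro and Zhao \cite{IZ} treat small $s$ by means of quasimaps, without flips.

All of these papers work in characteristic zero. For stable surfaces in general, \cite{ABP} proves properness of the moduli stack over $\ZZ[1/30]$, assuming locally stable reduction.

The primes $2$ and $3$ present two difficulties. The stack $\overline{\cM}_{1,1}$ is not tame there, so the twisted stable maps of \cite{AV,AOV} do not provide a first limit. Also, the vanishing theorems which show that the central fibre of a log canonical model is $S_2$ are not available.

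\subsection{The strategy}

We work with Weierstrass equations instead of maps to moduli. For each valuation of the function field of $C$ that corresponds to a component of some model, we find an \emph{optimal} equation. Its reduction may be cuspidal, but is never the constant curve $y^2=x^3$. We then show that finitely many optimal equations fit together over a twisted curve whose stabilizers $\bmu_n$ need not be \'etale. For this we pass to a spherically complete field and descend afterwards, a device that goes back to van der Put \cite{vdP}. Unstable components are then contracted as in \cite[\S5]{LN}.

In the second half we filter the log canonical ring by the order of the pole along $Q$. The graded pieces are linear systems on the base curve. A vanishing lemma on this curve shows that the ring is finitely generated and commutes with base change, and the singularities of the limit can be read off from the ring. The minimal model program for threefolds is used only for uniqueness.

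\subsection{The result}

A {\bf stable twisted Weierstrass surface} $W$ (Definition \ref{def:W}) is a Weierstrass fibration over a twisted nodal curve, with a divisor $A$ on the curve, subject to conditions that can be checked on the equation. To a rational tail $T$ of the curve we attach a function
\[
w_T(\tau)=\alpha_T+\tau\lambda_T .
\]
Roughly, $\alpha_T$ and $\lambda_T$ are the degrees of $A$ and of $\cL$ on $T$. Write a log pluricanonical form of degree $m$ as $\sum_{j\le sm}f_je_j$, where $e_j$ is the monomial in $x,y$ with a pole of order $j$ along $Q$. Require $f_j$ to vanish to order at least $m\bigl(1-w_T(1-j/m)\bigr)$ at the point where $T$ is attached, for all $j$ and $T$. These forms make up a ring $\cR_s(W)$ (Definition \ref{def:ring}). Borrowing a term from \cite{AB2}, we call $Y_s(W)=\Proj\cR_s(W)$ a {\bf broken elliptic surface}.

For a component $v$ of the base curve put
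\[
d_v(\tau)=\deg_v(\omega^{\log}+A+\tau\cL)-\sum_{T\text{ attached to }v}\max\{0,1-w_T(\tau)\},
\]
and let $\tau_v$ be the least $\tau\in[1-s,1]$ with $d_v(\tau)\ge0$.

\begin{main}
Let $s\in(0,1]$ be rational. There is no restriction on any characteristic.
\begin{enumerate}
\item Every $Y_s(W)$, with its natural boundary, is a stable pair. The log canonical model of every weighted pair of log general type is of this form.
\item Let $R$ be any DVR and let $W$ be stable over $K$. After a finite extension of $K$, the pair $Y_s(W)$ extends to a unique stable family. Its central fibre is $Y_s(W_0)$, where $W_0$ is the unique stable limit of $W$.
\item The components of $Y_s(W_0)$ correspond to the components $v$ of the base curve of $W_0$. Up to a finite birational map, the component $Y_v$ is obtained from the surface over $v$ as follows. Make one weighted blow-up for each attached tail with $w_T(\tau_v)<1$, and contract the section if $d_v(1-s)\le0$. The volume of $Y_v$ is $2\int_{\tau_v}^1d_v(\tau)\,d\tau$.
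\item Stable twisted Weierstrass surfaces with fixed numerical data form a proper algebraic stack over $\ZZ$.
\end{enumerate}
\end{main}

Part (1) is Theorem \ref{thm:stable} and Proposition \ref{prop:lcmodel}. Parts (2), (3) and (4) are Theorems \ref{thm:pairs}, \ref{thm:components} and \ref{thm:proper}. La Nave's variant with a map to the $j$-line is Corollary \ref{cor:triples}.

In characteristic different from $2$ and $3$, the generic fibre over each $v$ is smooth or nodal, as in characteristic zero. In characteristics $2$ and $3$ it can be quasi-elliptic, and in characteristic $2$ it can have an inseparable node. Both occur in limits of honest elliptic surfaces (\S\ref{sec:examples}). We do not determine which $W_0$ are limits of surfaces with smooth base and smooth general fibre.

\section{Preliminaries}

\subsection{Semi-log-canonical pairs}

We use the terminology of \cite{K1}. In particular, \emph{demi-normal} means $S_2$ and at worst nodal in codimension one, and in characteristic $2$ a node may be inseparable \cite[1.41]{K1}.

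A {\bf stable pair} is a connected projective semi-log-canonical (slc) surface pair $(Y,\Delta)$ with $K_Y+\Delta$ ample. A {\bf stable family} over a DVR $R$ is a flat projective $\cY$ with an effective $\QQ$-divisor $\Delta$, containing no component and no double curve of a fibre, such that $K_{\cY/R}+\Delta$ is $\QQ$-Cartier and the geometric fibres are stable pairs. ``After a finite extension'' means that $R$ is replaced by a DVR dominating it in a finite extension of $K$.

Call a rational $m$-canonical form {\bf logarithmic} if it has a pole of order at most $m$ along every prime divisor of every normal birational model. On a proper slc pair, the sections of $m(K_Y+\Delta)$ are logarithmic. Conversely, a demi-normal pair is slc if $\cO(m(K_Y+\Delta))$ is invertible and locally generated by logarithmic forms.

The next lemma is inversion of adjunction for surfaces \cite[Theorem 5.1]{Ta}, applied to the normalization.

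\begin{lemma}\label{lem:inv}
Let $Z$ be a demi-normal surface, smooth at the generic point of an irreducible curve $G$. Let $B\ge0$ not contain $G$, and let $\sigma$ generate $\cO(n(K_Z+G+B))$ near $G$. If the residue of $\sigma$ on the normalization of $G$ has poles of order at most $n$, then $(Z,G+B)$ is slc near $G$.
\end{lemma}

\begin{lemma}\label{lem:unique}
Let $(\cY,\Delta)$ be a stable family over a DVR. For divisible $m$, the lattice $H^0(\cY,m(K_{\cY/R}+\Delta))$ in the space of sections on the generic fibre depends only on the generic fibre. Hence the generic fibre determines the family.
\end{lemma}

\begin{proof}
By flat base change we may take $R$ complete with algebraically closed residue field. Let $Z$ be a component of the normalization of $\cY$, and let $B$ be the sum of $\Delta$, the conductor and the central fibre $Z_0$. We recall the standard proof that $(Z,B)$ is log canonical.

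By \cite[Theorem 9]{K2}, applied to a log resolution as in \cite{KW}, there is a projective birational $\varphi:Z'\to Z$ such that $(Z',B')$ is dlt and $K_{Z'}+B'$ is $\varphi$-nef. Here $B'$ is the strict transform of $B$ plus the reduced exceptional divisor. That theorem holds for excellent threefold pairs with a dualizing complex, in all residue characteristics. Write $\varphi^*(K_Z+B)=K_{Z'}+B'+\Gamma$. By the negativity lemma $\Gamma\ge0$, and its support is a union of fibres of $\varphi$.

Suppose $\Gamma\ne0$. By properness, $\Gamma$ meets the strict transform $S'$ of a component $S$ of $Z_0$. As $\Gamma$ is $\QQ$-Cartier, they meet along a curve. Two reduced components of $B'$ contain this curve, so it has coefficient $1$ in the different of $B'-S'$ on the normalization of $S'$. Adding $\Gamma$ makes the coefficient larger than $1$. This is impossible, because the central fibre of $\cY$ is slc.

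Let $\varpi$ be a uniformizer. We have shown that $\varpi^{-m}\sigma$ is logarithmic for every $\sigma$ in the lattice. Conversely, if $\varpi^{-m}\sigma$ is logarithmic, then $\sigma$ is regular at the generic points of the reduced central fibre, so it lies in the lattice. This description is birational.
\end{proof}

\subsection{Analytic curves}\label{sec:an}

Let $\Omega$ be a complete algebraically closed non-archimedean field with valuation ring $\Omega^\circ$, and let $C$ be a smooth projective curve over $\Omega$ with a finite set $\Sigma$ of marked points. We use the following facts from \cite[\S\S3--5]{BPR}. Discs and annuli are open, and a disc punctured at a point of $\Sigma$ counts as an annulus.

A {\bf vertex set} is a finite set $V\subset C^\an$ of type $2$ points such that $C^\an\setminus(V\cup\Sigma)$ is a disjoint union of discs and finitely many annuli. Every finite set of type $2$ points lies in a vertex set for which each annulus has two distinct ends. A vertex set determines a nodal model of $C$ over $\Omega^\circ$, in which $\Sigma$ reduces to distinct smooth points. The points of $V$ correspond to the components of the special fibre, the annuli to its nodes and marked points, and the discs to its other closed points.

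The directions at a type $2$ point $\zeta$ are the closed points $c$ of its residue curve $C_\zeta$. If $|f|_\zeta=1$, the slope of $-\log|f|$ in the direction $c$ is the order at $c$ of the reduction of $f$.

We also use the stability theorem \cite[Theorem 1.1]{Ku}: the field $\Omega(C)$ is defectless for every valuation of type $2$. So every finite extension of its henselization has an orthogonal basis containing $1$. The same is true, classically, for the valuation $\ord_p$ on the function field of a curve.

\section{Weierstrass forms}

\subsection{Optimal equations}

An {\bf equation} over a field $F$ is a tuple $a=(a_1,a_2,a_3,a_4,a_6)$, standing for the cubic
\[
y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6 .
\]
Two equations of the same pointed curve differ by a {\bf scaling} $a_i\mapsto u^ia_i$ and a {\bf translation} $h=(h_1,h_2,h_3)$, which substitutes $x+h_2$ for $x$ and $y+h_1x+h_3$ for $y$. Each $(ha)_i$ is an integer polynomial of weight $i$ in the $a_j$ and $h_j$, and
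\[
h0=(2h_1,\ 3h_2-h_1^2,\ 2h_3,\ 3h_2^2-2h_1h_3,\ h_2^3-h_3^2).
\]
In every characteristic, $h0=0$ forces $h=0$. We call $a$ {\bf trivial} if $ha=0$ for some $h$ over $F$.

For a real valuation $\nu$ of $F$ put $\nu(a)=\min_i\nu(a_i)/i$ and $\nu(h)=\min_i\nu(h_i)/i$. Comparing initial terms gives
\begin{equation}\label{eq:ultra}
\nu(ha)\ge\min\{\nu(h),\nu(a)\},\quad\text{with equality if }\nu(h)\ne\nu(a).
\end{equation}
We call $a$ {\bf optimal} if $\nu(a)$ is finite and no translate of $a$ has a larger value. By \eqref{eq:ultra}, a translation that does not lower $\nu(a)$ has $\nu(h)\ge\nu(a)$. This has two consequences.
\begin{itemize}
\item[(O1)] An equation of value $0$ is optimal if and only if its reduction is nontrivial.
\item[(O2)] Two optimal equations of value $0$ for the same curve differ by an integral translation and a scaling by a unit.
\end{itemize}

When the value group is dense, it is not clear that Tate's algorithm stops. The next lemma takes its place.

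\begin{lemma}\label{lem:optimal}
Let $F$ be the function field of a curve over an algebraically closed field, and let $\nu$ be either $\ord_p$ or a valuation of type $2$. Every nontrivial equation over $F$ has an optimal translate.
\end{lemma}

\begin{proof}
A solution of $ha=0$ is unique, so $a$ stays nontrivial over separable algebraic extensions. Since $F$ is dense in its henselization, we may assume that $F$ is henselian.

Over a finite extension $F'$ we can write $a=hb$, with
\begin{equation}\label{eq:normal}
b=(b_1,0,b_3,0,0)\ \text{ in residue characteristic }2,\qquad b=(0,b_2,0,b_4,0)\ \text{ otherwise.}
\end{equation}
For the first form, move a flex or the singular point to the origin and make a tangent horizontal. For the second, complete the square and move a root to $0$. In both cases a nonzero equation of this shape over the residue field is not cuspidal. Hence $\nu(b)=\min\{\nu(c_4)/4,\nu(\mathrm{disc})/12\}$, which bounds the value of every translate. By \eqref{eq:ultra}, $\nu(h''b)=\min\{\nu(h''),\nu(b)\}$ for every translation $h''$ over $F'$.

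The translation $h$ followed by $h'$ is $(h_1+h_1',\,h_2+h_2',\,h_3+h_3'+h_1h_2')$. So it suffices to show that
\[
\min\bigl\{\nu(h_1+h_1'),\ \tfrac12\nu(h_2+h_2'),\ \tfrac13\nu(h_3+h_3'+h_1h_2')\bigr\}
\]
attains a maximum for $h'\in F^3$. Expand in an orthogonal basis of $F'/F$ containing $1$. The best $h_1'$ and $h_3'$ are those that cancel the coefficient of $1$. What remains, as a function of $h_2'$, is the minimum of a constant and of finitely many increasing functions of the numbers $\nu(h_2'-\rho_i)$, for certain $\rho_i\in F$. Replacing $h_2'$ by the nearest $\rho_i$ lowers none of these numbers. So the maximum is attained at some $\rho_i$.
\end{proof}

\subsection{Types of fibres}\label{sec:types}

Let $C$ be a smooth curve over an algebraically closed field $k$, and let $t$ be a uniformizer at $p\in C$. Let $a$ be an equation over $k(C)$ with $\ord_p(a)=\lambda=e/n$ in lowest terms. Its {\bf leading equation} $\bar a$ consists of the coefficients of $t^{i\lambda}$ in the $a_i$.

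Call an equation or a translation {\bf $n$-graded} if its $i$-th entry vanishes whenever $n\nmid i$. An $n$-graded equation over $k$ is {\bf $n$-stable} if no $n$-graded translation takes it to $0$. Up to scaling, the $n$-stable equations are:
\[
\begin{array}{c|l}
n=1&\text{a smooth or nodal cubic}\\
n=2&y^2=c(x),\ c\text{ a monic cubic which is not a cube}\\
n=3&q(y)=x^3,\ q\text{ a monic quadratic which is not a square}\\
n=4&y^2=x^3+x\\
n=6&y^2=x^3+1
\end{array}
\]
Some of these are cuspidal when the characteristic divides $n$. By \eqref{eq:ultra}, \emph{$a$ is optimal at $p$ if and only if $\bar a$ is $n$-stable.}

For a Weierstrass fibration $X\to C$, let $\lambda_p\ge0$ be the order of an optimal translate of a local equation at $p$. This translate is again a local equation of $X$. If the generic equation is trivial, put $\lambda_p=\infty$.

The invariant $\delta$ in case (b) below is the classical discriminant of a quasi-elliptic surface; see for instance \cite{It}.

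\begin{lemma}\label{lem:types}
Let $a$ be a nontrivial equation over $k(C)$. One of the following holds.
\begin{itemize}
\item[(a)] The cubic is smooth or geometrically nodal. Put $\varepsilon=0$.
\item[(b)] The characteristic is $2$ or $3$, and the cubic is regular and geometrically cuspidal, that is, quasi-elliptic. Put $\varepsilon=1/6$.
\item[(c)] The characteristic is $2$, and the cubic is $y^2=x^3+\beta x^2$ with $\beta$ not a square. It has an inseparable node, and at every point an optimal equation has order in $\frac12+\ZZ$. Put $\varepsilon=1/2$.
\end{itemize}
There are integers $N>0$ and $r=\varepsilon N$ and a nonzero rational $r$-differential $\delta(a)$ with the following properties. It is unchanged by translations, is multiplied by $u^N$ under scaling, is regular wherever $a$ is, and satisfies
\[
\ord_p\delta+r\ge N\ord_p(a)\quad\text{for all }p .
\]
In particular, $\lambda_p\le\varepsilon\le1/2$ wherever $a$ is regular and $\delta$ does not vanish.
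\end{lemma}

\begin{proof}
In case (a) take the discriminant or $c_4$. Otherwise the cubic is geometrically cuspidal, and nontriviality forces characteristic $2$ or $3$.

In characteristic $3$, completing the square gives $y^2=x^3+b$, with $b$ not a cube. Translations change $b$ by cubes. Take $\delta=db$, with $(N,r)=(6,1)$.

In characteristic $2$ we have $a_1=a_3=0$, and translating $x$ by $a_2$ gives $y^2=x^3+bx+b'$. The remaining translations replace $(b,b')$ by $(b+h_1^4,\ b'+bh_1^2+h_1^6+h_3^2)$. They preserve
\[
\delta=b\,(db)^2+(db')^2,\qquad (N,r)=(12,2).
\]
This vanishes exactly when $b$ and $b'$ are squares, that is, when the singular point is rational. If so, moving that point to the origin is a translation of order at least $\ord_p(a)$. It gives the form in (c), with $\beta=a_2+\sqrt{a_4}$ determined up to squares. We then take $\delta=d\beta$, with $(N,r)=(2,1)$. If $\ord_p\beta$ is even, adding a square raises it. This proves the claim about orders.

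Finally, a non-normal point of a geometrically integral curve of arithmetic genus one is rational. So the cubic is regular in the remaining cuspidal cases.
\end{proof}

\subsection{Singularities of Weierstrass equations}\label{sec:sing}

Let $a$ be optimal at $p$, of order $\lambda=e/n$. Put
\[
t=z^n,\qquad x=z^{2e}x',\qquad y=z^{3e}y' .
\]
The equation $(z^{-ie}a_i)$ in $x',y'$ is regular and $\bmu_n$-equivariant, with central fibre $\bar a$. It defines a Weierstrass fibration over the $n$-th root stack at $p$. By \eqref{eq:ultra}, this {\bf twisted model} depends only on the generic fibre. Let $X^{\rm tw}$ be its coarse space and $G$ the reduced fibre over $p$. Let $\omega$ be the invariant differential of $a$, and put
\[
\theta=t^\lambda\,\omega\wedge dt/t .
\]
Only powers of $\theta^n$ will be used. In characteristic zero the following lemma is contained in \cite{AB1}.

\begin{lemma}\label{lem:slc}
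\begin{enumerate}
\item The surface $X^{\rm tw}$ is smooth at the generic point of $G$. Near $G$, the form $\theta^n$ generates $\cO(n(K+G))$ and the pair $(X^{\rm tw},G+Q)$ is slc. Up to sign, the residue of $\theta^n$ depends only on $\bar a$ and $n$.
\item Let $X\to C$ be a Weierstrass fibration with fibre $F_p$ over $p$. If $c\ge0$ and $c+\lambda_p\le1$, then $(X,Q+cF_p)$ is slc near $F_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The surface is Cohen--Macaulay, since $\bmu_n$ is linearly reductive. Once it is smooth at the generic point of $G$, it is demi-normal by Lemma \ref{lem:types}. For $n=1$ the residue generates the dualizing sheaf of a smooth or nodal curve, and Lemma \ref{lem:inv} applies.

Let $n>1$, and let $\Phi(x',y',z)=0$ be the new equation. Then $\theta$ is, up to sign, the residue on $\Phi=0$ of
\[
\frac{x'y'}{\Phi}\,\dlog x\wedge\dlog y\wedge\dlog t .
\]
The monomials $x,y,t$ form a basis of the group of invariant Laurent monomials in $x',y',z$. Another basis is $\xi,\eta,z_1$, where $\xi,\eta$ are given in the table and $z_1$ is $z$ times a monomial in $x',y'$. So the logarithmic volume form above equals $\pm\dlog\xi\wedge\dlog\eta\wedge\dlog z_1$, in every characteristic. Setting $z_1=0$ gives:
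\[
\begin{array}{c|c|c|c|c|c}
n&\xi&\eta&G&\pm\operatorname{Res}\theta^n&\text{pole orders}\\ \hline
2&x'&y'^2&\eta=c(\xi)&d\xi^2/c(\xi)&(1,1,1;1)\text{ or }(2,1;1)\\
3&x'^3&y'&\xi=q(\eta)&d\eta^3/q(\eta)^2&(2,2;2)\\
4&x'^2&y'^2/x'&\eta=\xi+1&d\xi^4/(\xi^3\eta^2)&(3,2;3)\\
6&x'^3&y'^2&\eta=\xi+1&d\xi^6/(\xi^4\eta^3)&(4,3;5)
\end{array}
\]
In each case $z_1=0$ cuts out a smooth curve on the open set $\xi\eta\neq0$, so the surface is smooth there. The last pole is at infinity and has order $n-1$. The section meets $G$ only there, with $Q\cdot G=1/n$, so adding $Q$ raises this order to $n$. Lemma \ref{lem:inv} applies.

(2) We may take $c=1-\lambda_p$, and by (1) we may assume $\lambda_p>0$. Use an optimal equation. Away from the point $t=x=y=0$ the pair has normal crossings. Blow up this point with weights $(n,2e,3e)$. The $t$-chart of the blow-up is $X^{\rm tw}\setminus Q$, and the exceptional locus has only one point outside this chart. So $G$ is the only exceptional curve. The form $\theta^n$ generates $\cO(n(K_X+cF_p))$. On the blow-up it generates $\cO(n(K+G+cF_p'))$, where $F_p'$ is the strict transform. Its residue is the one computed in (1), and Lemma \ref{lem:inv} applies again.
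\end{proof}

\section{Twisted Weierstrass surfaces and prestable reduction}

\subsection{Twisted Weierstrass surfaces}

We use the twisted curves of \cite[\S2]{AOV}. Locally at a node, such a curve is the quotient stack of $zz'=\varpi$ by $\bmu_n$, acting with weights $(1,-1)$. At a marking it is an $n$-th root stack. The characteristic may divide $n$.

We call the markings {\bf legs}. Legs and branches of nodes are {\bf special points}. Orders and degrees are normalized so that $z$ has order $1/n$. We write $\omega^{\log}$ for the dualizing sheaf with poles at the legs; it is pulled back from the coarse curve.

\begin{definition}\label{def:W}
A {\bf twisted Weierstrass surface} $W$ over a scheme consists of a proper twisted curve $\fC$ with connected geometric fibres, a Weierstrass fibration $\pi:\fX\to\fC$, and a sum $A$ of sections of $\fC$ with rational weights in $(0,1]$, avoiding nodes and legs. It is {\bf prestable} if on each geometric fibre:
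\begin{itemize}
\item[(P1)] at each node or leg, the stabilizer $\bmu_n$ acts faithfully on $\cL$, and the fibre of $\pi$ is $n$-stable;
\item[(P2)] at every other point, $\lambda_p+\mult_pA\le1$.
\end{itemize}
Put $D_\tau=\omega^{\log}+A+\tau\cL$. We call $W$ {\bf stable} if, in addition, $D_1$ has positive degree on every component of every geometric fibre.
\end{definition}

In (P1) we use equivariant coordinates. They exist because $\bmu_n$ is linearly reductive, and they make the fibre $n$-graded.

At a special point $p$, call $\lambda\in\frac1n\ZZ$ {\bf compatible} if $\bmu_n$ acts trivially on $\cL(\lambda p)$. The compatible numbers form a coset of $\ZZ$ with denominator $n$. Multiplying the $i$-th coefficient by $t^{i\lambda}$ gives an optimal equation of order $\lambda$ on the coarse branch. So on that branch $\fX$ is the twisted model of \S\ref{sec:sing}.

As part of the data, each leg $p$ carries two rational numbers
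\[
\alpha_p\ge0,\qquad \lambda_p\ge0\text{ compatible},\qquad \alpha_p+\lambda_p>1 .
\]
They record a Weierstrass fibre whose weight is too large for (P2); see \S\ref{sec:lcmodels}. They play no role in the rest of this section.

Let $W$ be prestable over an algebraically closed field. For a component $v$ of $\fC$ put $\kappa_v=\deg_v\omega^{\log}$ and $\ell_v=\deg_v\cL$, and let $\varepsilon_v$ be given by Lemma \ref{lem:types}. That lemma says that $\delta$ is a nonzero regular section of $\cL^N\otimes(\omega^{\log})^r$ on the normalization of $v$. Hence
\begin{equation}\label{eq:hodge}
\ell_v\ge-\varepsilon_v\kappa_v .
\end{equation}
This inequality replaces the nefness of the Hodge bundle.

Fix $s$, and put $M=\pi^*D_1+sQ$. Fix $m_0>0$ such that $m_0/12$ is an integer which clears the denominators of $s$, of the weights of $A$, and of the $\alpha_p$. From now on $m$ denotes a multiple of $m_0$.

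\begin{lemma}\label{lem:X}
Let $X$ be the coarse space of $\fX$. Let $B$ be the sum of $sQ$, $\pi^*A$ and the reduced fibres over the legs. Then $(X,B)$ is slc, and $mM$ descends to $\cO(m(K_X+B))$.
\end{lemma}

\begin{proof}
The surface $X$ is Cohen--Macaulay, and $mM$ descends because all stabilizer orders divide $12$. Lemma \ref{lem:slc} gives the assertion over each branch of the base. Taking invariants is exact, so over a node $X$ is the union of two twisted models glued along $G$. It therefore has normal crossings at the generic point of $G$. The two residues of a generator of $\pi^*(mD_1)$ agree, by the last part of Lemma \ref{lem:slc}(1).
\end{proof}

\subsection{Prestable reduction}

\begin{theorem}\label{thm:prestable}
Let $R$ be a DVR, and let $W$ be prestable over $K$ with smooth coarse base curve $C$. After a finite extension, $W$ extends to a prestable surface over $R$. We can also arrange that a given morphism $C\to\PP^1_K$ extends.
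\end{theorem}

\begin{proof}
Embed $K$ in an algebraically closed, spherically complete valued field $\Omega$ with value group $\RR$, whose residue field is an algebraic closure of that of $R$. Over $\Omega$, all points of $C^\an$ have type $1$ or $2$. Take the legs as $\Sigma$. We consider equations over $\Omega(C)$ of the generic fibre of $\pi$. Such an equation is \emph{valid} at a point if it is a local equation of $\fX$ there. It is valid at all but finitely many points.

Call a disc \emph{good} if it contains no leg and there is an equation, valid on it, with the following two properties. It is optimal of value $0$ at the boundary point $\zeta$. Its reduction has $\lambda_c+\deg A|_{\rm disc}\le1$, where $c\in C_\zeta$ is the direction of the disc.

Call an annulus \emph{good} if it avoids $A$ and there are an equation $a$ valid on it, a coordinate $u\in\Omega(C)$ on it, a number $\lambda=e/n$ in lowest terms, and an $n$-graded equation $b$ over $\Omega^\circ$ with $n$-stable reduction, such that
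\begin{equation}\label{eq:good}
|a_i-b_iu^{i\lambda}|<|u|^{i\lambda}\quad\text{along the open skeleton, for all }i .
\end{equation}
The annulus over a subinterval of the skeleton is then also good.

\smallskip\noindent
{\bf Step 1: points of type $2$.} \emph{For $\zeta$ of type $2$, almost all components of $C^\an\setminus\{\zeta\}$ are good discs. In each direction, every sufficiently thin annulus ending at $\zeta$ is good.}

By Lemma \ref{lem:optimal} and a constant scaling, there is an equation which is optimal of value $0$ at $\zeta$. Its reduction is nontrivial, so it has $\lambda_c\le1/2$ for almost all $c$. This gives the first assertion. Given $c$, apply Lemma \ref{lem:optimal} to the reduction and $\ord_c$, and lift the translation. Let $u$ lift a uniformizer at $c$, and let $b$ lift the leading equation. The slope formula gives \eqref{eq:good} near $\zeta$.

\smallskip\noindent
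{\bf Step 2: points of type $1$.} \emph{Every sufficiently small disc about $p\in C(\Omega)$, punctured at $p$ if $p$ is a leg, is good.}

Take an equation that is optimal for $\ord_p$, and valid at $p$ if $p$ is not a leg. Let $u$ be a uniformizer at $p$ and $b$ the leading equation. After an $n$-graded translation and a scaling, $b$ is integral with $n$-stable reduction. For $n=1$ use \eqref{eq:normal}. For $n=2,3$ move a root of $c$ or $q$ to $0$ and scale. For $n=4,6$ just scale. Now \eqref{eq:good} holds near $p$, which settles the case of a leg. Otherwise, at the boundary of a small disc the rescaled equation reduces to $(\bar b_i\bar u^{i\lambda_p})$. So $\lambda_c=\lambda_p$, and the disc is good by (P2).

\smallskip\noindent
{\bf Step 3: there is a vertex set all of whose discs and annuli are good.}

Start with a vertex set whose annuli have distinct ends. If a nonconstant map to $\PP^1$ is given, include the preimage of the Gauss point; the map then extends to the models of all larger vertex sets. By Steps 1 and 2 and compactness of the skeleton, we may subdivide so that all annuli are good. Only finitely many discs are not good.

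Call a disc \emph{resolvable} if removing finitely many type $2$ points cuts it into good discs and finitely many good annuli. We must show that each remaining disc is resolvable. If one is not, take a maximal chain of non-resolvable subdiscs of it. By spherical completeness they have a common point, which we take as the origin of a coordinate $u$. Let $r$ be the infimum of their radii. By Step 2, $r>0$.

If $r$ is not attained, Step 1 gives a member $|u|<r''$ of the chain such that $r<|u|<r''$ is good; put $r'=r$. If $r$ is attained, put $r''=r$ and choose $r'<r$ such that $r'<|u|<r$ is good. In both cases the disc $|u|<r''$ is the union of a good annulus, the Gauss point of $|u|\le r'$, and the residue discs of $|u|\le r'$. These residue discs are resolvable by maximality of the chain, and almost all of them are good. So $|u|<r''$ is resolvable, a contradiction.

\smallskip\noindent
{\bf Step 4: the model over $\Omega^\circ$.}

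Let $\cC$ be the nodal model given by Step 3. On a flat model with reduced special fibre, a function is regular if it is regular on the generic fibre and integral at the generic points of the special fibre. So the equation of a good disc is regular near the corresponding closed point, and satisfies (P2) there.

At a node, normalize $u$, and scale $a$ accordingly, so that $|u|$ is $1$ at one end and $|\varpi|^n<1$ at the other. Then $u$ and $u'=\varpi^n/u$ define an \'etale map from a Zariski neighbourhood of the node to $uu'=\varpi^n$. Pull back the cover $u=z^n$, $u'=z'^n$, $zz'=\varpi$, and take the quotient stack by $\bmu_n$. By \eqref{eq:good}, the functions $z^{-ie}a_i$ are regular on this chart and take the values $\bar b_i$ at the node. This gives a Weierstrass fibration satisfying (P1). At a leg do the same with $u=z^n$.

Shrink these neighbourhoods so that they overlap only away from nodes and legs, and so that their equations are valid on the generic fibre. By (O1), each local fibration is given at each vertex by an optimal equation of value $0$. By (O2), the changes of coordinates are regular and invertible on the overlaps. So the pieces glue to a prestable surface over $\Omega^\circ$. Its generic fibre is $W_\Omega$; at the legs this follows from the uniqueness of twisted models.

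\smallskip\noindent
{\bf Step 5: descent.}

All the data are finitely presented. So the model is defined over a finitely generated $R$-subalgebra $R_1\subset\Omega^\circ$, and its generic identification with $W$ is defined over $R_1\otimes K$. Let $\mathfrak m\subset R_1$ be the centre of the valuation. Its residue field is finite over that of $R$. Let $\mathfrak p\subset\mathfrak m$ be maximal among the primes in $\mathfrak m$ with $\mathfrak p\cap R=0$. Then $(R_1/\mathfrak p)_{\mathfrak m}$ has dimension one, and its fraction field is finite over $K$ by the dimension formula. By Krull--Akizuki, a DVR $R'$ of that field dominates it. Pull the model back to $R'$. The generic fibre is $W$, and the geometric special fibre is that of Step 4.
\end{proof}

\subsection{Contracting unstable components}

\begin{theorem}\label{thm:Wlimit}
A stable twisted Weierstrass surface over $K$ extends, after a finite extension, to a stable one over $R$.
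\end{theorem}

\begin{proof}
Suppose first that the base curve is smooth. Take a prestable extension, and let $v$ be a component of the special fibre with $\deg_vD_1\le0$. It is not the whole fibre, since $\deg D_1>0$. If $\kappa_v>0$, then \eqref{eq:hodge} gives $\deg_vD_1\ge\kappa_v/2>0$. So $v$ is smooth and rational, $\ell_v\ge0$ by \eqref{eq:hodge}, and one of the following holds:
\begin{itemize}
\item[(i)] $v$ has one special point, and $\ell_v+\deg_vA\le1$;
\item[(ii)] $v$ has two special points, and $\ell_v=\deg_vA=0$.
\end{itemize}
In case (ii) the two stabilizers have the same order $n$, since $\ell_v=0$ and both act faithfully on $\cL$. Let $\rho:\fC\to\fC'$ contract $v$: to an ordinary point in case (i), and to a node or leg of order $n$ in case (ii). Two nodes with parameters $\varpi_1,\varpi_2$ merge into the node $zz'=\varpi_1\varpi_2$.

A line bundle of nonnegative degree on $v$ has no $H^1$, because its push-forward to $\PP^1$ has degree at least $-1$. So $R^1\rho_*$ vanishes on line bundles of nonnegative degree on $v$, and those of degree zero on $v$ descend to $\fC'$. Choices of Weierstrass coordinates form a torsor under a group with graded pieces $\cL,\cL^2,\cL^3$. Hence on a neighbourhood of $v$ the fibration has a single equation, with $a_i$ a section of $\cL^i$.

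In case (ii), $\cL$ and the $a_i$ descend. The fibre at the new node or leg is the same as at the old ones, so (P1) holds.

In case (i), write $\ell_v=e/n$, and let $z$ be the chart coordinate on the other branch of the node. Let $Z$ be the Cartier divisor supported on $v$ with equation $z$ at the node. Then $\cL(eZ)$ has degree zero on $v$. Regard the $a_i$ as sections of its powers, and descend them. At the image point $p$, the new equation on the special fibre is $(z^{ie}a_i)$. It is optimal, so $\lambda_p=\ell_v$. Also $\mult_pA=\deg_vA$. So (P2) holds.

Each step removes a component, so we reach a stable extension.

If the generic base curve is nodal, normalize it, treat the branches of the nodes as legs, and extend each piece. After a finite extension, the gluing over $K$ at a node is given by a scaling and an $n$-graded translation. It relates two $n$-graded equations over $R$ with $n$-stable reductions. As in (O2), it is integral and invertible. So the pieces glue along these legs over $R$.
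\end{proof}

\section{The log canonical ring}

In \S\S\ref{sec:tails} and \ref{sec:van}, $W$ is stable over an algebraically closed field, and its base curve has genus $g$.

\subsection{Tails}\label{sec:tails}

A {\bf tail} $T$ is either a leg, or a connected subcurve of genus $0$ meeting the rest of $\fC$ in exactly one node. Its attaching point $p_T$ is the leg itself, or the branch of that node not on $T$. We say that $T$ is {\bf attached to} the component containing $p_T$. A leg lying on a subcurve counts as contained in it.

The {\bf root} of a subcurve tail $T$ is its component $v$ through the attaching node. Its {\bf children} $T_1,\dots,T_r$ are the tails contained in $T$ and attached to $v$. Starting from the numbers given at the legs, define
\[
\alpha_T=\deg_vA+\sum_i\alpha_{T_i},\qquad
\lambda_T=\ell_v+\sum_i\lambda_{T_i},\qquad
w_T(\tau)=\alpha_T+\tau\lambda_T .
\]
The next lemma holds although $\ell_v$ may be negative.

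\begin{lemma}\label{lem:tails}
\begin{enumerate}
\item The number $\lambda_T$ is compatible at $p_T$. If $T$ is attached to $v'$, then $\lambda_T\ge\varepsilon_{v'}\ge0$.
\item If $T'\subset T$, then $w_{T'}(\tau)\le w_T(\tau)$ for $\tau\ge0$.
\item We have $w_T(1)>1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $\varepsilon_{v'}>0$. Then the fibre at $p_T$ is cuspidal, so $n>1$, and $n=2$ if $\varepsilon_{v'}=1/2$. So a nonnegative compatible number at $p_T$ is at least $\varepsilon_{v'}$. This settles the case of a leg.

Let $T$ have root $v$ and $r$ children, so that $\kappa_v=r-1$, and argue by induction. The bundle $\cL|_v(\sum\lambda_{T_i}p_{T_i})$ has degree $\lambda_T$, and the stabilizers at the $p_{T_i}$ act trivially on it. So $-\lambda_T$ is compatible at the remaining special point of $v$. The node is balanced, so $\lambda_T$ is compatible at $p_T$. By \eqref{eq:hodge},
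\[
\lambda_T\ge\varepsilon_v+\sum_i(\lambda_{T_i}-\varepsilon_v),
\]
and each summand is nonnegative. Hence $\lambda_T\ge0$ and $\lambda_T\ge\lambda_{T_i}$. This gives (1) and (2). Finally, $w_T(1)-1=\deg_vD_1+\sum_i(w_{T_i}(1)-1)>0$.
\end{proof}

For $j\in\{0,2,3,\dots\}$ let $e_j$ be the monomial $x^a$ or $x^ay$ with a pole of order $j$ along $Q$. Put $\tau_j=1-j/m$. On a chart of $\fC$, a section of $mM$ is a sum $\sum_{j\le sm}f_je_j$. Filter sections by the largest $j$ with $f_j\ne0$. This leading coefficient is a global section of
\[
mD_{\tau_j}=(\omega^{\log})^m(mA)\otimes\cL^{m-j}.
\]

\begin{definition}\label{def:ring}
Let $\cR_m$ be the space of sections of $mM$ such that
\begin{equation}\label{eq:ring}
\ord_{p_T}f_j\ge m\bigl(1-w_T(\tau_j)\bigr)\quad\text{for all tails }T\text{ and all }j .
\end{equation}
Put $\cR_s(W)=\bigoplus_m\cR_m$ and $Y_s(W)=\Proj\cR_s(W)$.
\end{definition}

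Condition \eqref{eq:ring} has a geometric meaning. At $p_T$, take the Weierstrass fibration over the coarse branch whose equation is multiplied by $t^{i\lambda_T}$. Let $F_T$ be its fibre, and let $e_j^T$ and $\omega_T$ be its monomials and differential. By Lemma \ref{lem:X}, our section is the form
\[
\sum_jf_je_j\,\theta^m=\sum_jf_j\,t^{(m-j)\lambda_T-m}\,e_j^T\,(\omega_T\wedge dt)^m .
\]
The $e_j^T$ are linearly independent on $F_T$. So \eqref{eq:ring} says that \emph{the form has a pole of order at most $m\alpha_T$ along $F_T$}. In particular the condition is independent of the coordinates, and $\cR_s(W)$ is a ring.

\subsection{A vanishing lemma on the base curve}\label{sec:van}

Let $T$ be a tail, with stabilizer $\bmu_n$ at $p_T$. We define a line bundle with a section, written $\frac1nE_T$. For a leg it is the leg itself, as a Cartier divisor. For a subcurve, go to the versal deformation of $\fC$. Over the divisor where the node persists, the side containing $T$ is a Cartier divisor on the universal curve. Pull back its line bundle and section. The same definition works \'etale locally on the base of any family.

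The bundle $E_T$ has degree $1$ on the component containing $p_T$, degree $-1$ on the root of a subcurve $T$, and degree $0$ elsewhere. On a fibre where the node is smoothed, its section vanishes nowhere. Write $c_+=\max\{0,c\}$, and put
\begin{align*}
N_\tau&=\sum_T(1-w_T(\tau))_+E_T,& P_\tau&=D_\tau-N_\tau,\\
d_v(\tau)&=\deg_vD_\tau-\sum_{T\text{ attached to }v}(1-w_T(\tau))_+,& d(\tau)&=\deg P_\tau .
\end{align*}
For $\tau=\tau_j$, both $mN_\tau$ and $mP_\tau$ are line bundles, because each $\lambda_T$ is compatible. The functions $d$ and $d_v$ are concave and positive at $1$. So
\[
I=\{\tau\in[1-s,1]:d(\tau)\ge0\}
\]
is an interval of positive length ending at $1$. Call $\tau$ {\bf exceptional} if $g=1$, $\tau=0$, $A=0$ and all $\alpha_p$ vanish.

\begin{lemma}\label{lem:van}
Let $m>0$, $0\le j\le sm$ and $\tau=\tau_j$. Let $V_{m,j}$ be the space of sections $f$ of $mD_\tau$ with $\ord_{p_T}f\ge m(1-w_T(\tau))$ for all $T$.
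\begin{enumerate}
\item If $\tau\notin I$, then $d_v(\tau)<0$ for all $v$, and $V_{m,j}=0$.
\item If $\tau\in I$, the section of $mN_\tau$ gives an isomorphism $H^0(mP_\tau)\to V_{m,j}$. Moreover $P_\tau$ is semiample, of degree $d_v(\tau)_+$ on $v$.
\item If $\tau\in I$ is not exceptional, then $H^1(mP_\tau)=0$. If it is exceptional, then $mP_\tau$ is trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $T$ \emph{light} if $w_T(\tau)<1$. Subtails of light tails are light. Let the \emph{core} be the union of the components that lie in no light tail.

A component $v$ outside the core is the root of a light tail $T$, so $d_v(\tau)\le w_T(\tau)-1<0$. On any component $v$, an element of $V_{m,j}$ restricts to a section of a bundle of degree $md_v(\tau)$. So it vanishes outside the core.

Suppose the core is empty. Take a maximal light subcurve tail $T$. The component to which it is attached lies in another light tail, which by maximality contains the complementary subcurve $T^c$. So $g=0$, $T^c$ is light, and $d(\tau)=w_T(\tau)+w_{T^c}(\tau)-2<0$. We are then in case (1), and it holds.

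From now on the core is nonempty. It is connected, and the maximal light tails are disjoint and attached to it. On a component of the core, $P_\tau$ has degree $d_v(\tau)$. On the root $v$ of a light tail $T$ it has degree
\[
\deg_vD_\tau-\sum_i(1-w_{T_i}(\tau))+(1-w_T(\tau))=0 .
\]
By compatibility of $\lambda_T$, the stabilizer at the attaching point of a light tail acts trivially on $mP_\tau$. So $mP_\tau$ is trivial on the light subcurves, and has the same cohomology as its restriction to the core. The composite
\[
H^0(mP_\tau)\longrightarrow V_{m,j}\hookrightarrow H^0(mP_\tau|_{\rm core})
\]
is therefore bijective, and so is its first arrow.

For $v$ in the core, let $\kappa_v'$ be $\kappa_v$ minus the number of light tails attached to $v$. Let $\alpha_v'$ and $\ell_v'$ be obtained from $\deg_vA$ and $\ell_v$ by adding the $\alpha_T$ and $\lambda_T$ of these tails. By \eqref{eq:hodge} and Lemma \ref{lem:tails}(1), $\ell_v'\ge-\varepsilon_v\kappa_v'$. Hence
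\begin{equation}\label{eq:half}
d_v(\tau)=\kappa_v'+\alpha_v'+\tau\ell_v'\ge\kappa_v'/2\qquad\text{if }\kappa_v'\ge0 .
\end{equation}
If $\kappa_v'<0$ and the core is reducible, then $v$ is the root of a non-light tail $T$ with light children, and $d_v(\tau)=w_T(\tau)-1\ge0$. If the core is irreducible, then $d_v(\tau)=d(\tau)$. This proves (1) and the assertion about degrees in (2).

Let $\tau\in I$. Normalize the coarse core at the nodes whose stabilizer acts nontrivially on $mP_\tau$, and call the result $Z$. The push-forward of $mP_\tau|_{\rm core}$ comes from a line bundle $\cM$ on $Z$. Each normalized branch and each non-light leg contributes $1$ to $\kappa_v'$, contributes nothing to $\omega_Z$, and lowers $\deg\cM$ by less than $1$. So
\[
\deg_v(\omega_Z\otimes\cM^{-1})\le\kappa_v'-md_v(\tau)\le0 .
\]
The first inequality is strict if $v$ carries such a point. By \eqref{eq:half}, the second is strict unless $\kappa_v'=d_v(\tau)=0$. By Serre duality, $H^1(mP_\tau)=0$ unless
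\begin{equation}\label{eq:exc}
\text{all legs are light, and }\kappa_v'=d_v(\tau)=0\text{ for all }v\text{ in the core.}
\end{equation}

Suppose \eqref{eq:exc} holds. Then $g=1$. The totals $\alpha=\sum\alpha_v'$ and $\lambda=\sum\ell_v'$ are nonnegative, and satisfy $\alpha+\tau\lambda=0$ and $\alpha+\lambda\ge d(1)>0$. So $\alpha=\tau=0$, and $\tau$ is exceptional. Conversely, if $\tau$ is exceptional, all tails are light. Then $P_\tau$ restricts to the dualizing sheaf of the core, which is trivial. This proves (3).

Suppose \eqref{eq:exc} fails. By \eqref{eq:half}, the core components with $d_v(\tau)=0$ have $\kappa_v'\le0$. A connected union of such components cannot have positive genus, since that would force \eqref{eq:exc}. So the components on which $P_\tau$ has degree zero form disjoint trees of rational curves. A multiple of $P_\tau$ is trivial on these trees and ample on the other components, so it is semiample.
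\end{proof}

\subsection{Finite generation and base change}

\begin{proposition}\label{prop:ring}
Let $W$ be stable over a noetherian scheme $S$. There is a finitely generated graded $\cO_S$-algebra $\cR$ of sections of the bundles $mM$, with locally free graded pieces, whose fibre at each geometric point $\bar s$ is $\cR_s(W_{\bar s})$. On a geometric fibre, $\gr_j\cR_m=V_{m,j}$ for $j\ne1$.
\end{proposition}

\begin{proof}
Work on an affine \'etale neighbourhood of a geometric point, so small that every tail of every fibre comes from a tail of the fibre over that point. Then $P_\tau$ is defined on the family and restricts to the $P_\tau$ of each fibre.

The bundle $\pi_*\cO(mM)$ is obtained by gluing the bundles $\bigoplus_j\cO(mD_{\tau_j})$ by unipotent triangular matrices, with entries $c_{ij}$ for $i<j$. Since $\lambda_T\ge0$, the coefficients of $N_{\tau_j}-N_{\tau_i}$ are nonnegative. Multiply $c_{ij}$ by the section of $m(N_{\tau_j}-N_{\tau_i})$. The new matrices glue the bundles $\bigoplus_{\tau_j\in I}\cO(mP_{\tau_j})$ to a filtered vector bundle $\cF_m$ with a filtered map
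\[
\cF_m\longrightarrow\pi_*\cO(mM).
\]
The coefficients of $N_\tau$ are convex and non-increasing in $\tau$, and $e_je_{j'}$ equals $e_{j+j'}$ plus lower terms. So the multiplication lifts in the same way to $\bigoplus_m\cF_m$. Put $\cR_m=H^0(\cF_m)$.

By Lemma \ref{lem:van}(3), each non-exceptional graded piece of $\cF_m$ has no $H^1$, and its $H^0$ is locally free and commutes with base change. An exceptional piece can only be the top one. It is pulled back from the versal deformation of the curve, which is reduced and on whose fibres it is trivial. So its $H^0$ is also locally free and commutes with base change. It follows that $\cR_m$ is locally free and commutes with base change, and that $\gr_j\cR_m=H^0(mP_{\tau_j})$.

On a geometric fibre, sections of $\cF_m$ map to sections satisfying \eqref{eq:ring}. Conversely, the leading coefficient of a section satisfying \eqref{eq:ring} lies in $V_{m,j}$. By Lemma \ref{lem:van}(1) and (2), the map from $H^0(\cF_m)$ to the space of Definition \ref{def:ring} is bijective on graded pieces, hence bijective.

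By flatness, $\cR_m$ therefore injects into the sections of $mM$. A tail whose node is smoothed does not affect the image. So these local constructions agree on overlaps and descend to $S$.

For finite generation, cut $I$ into finitely many rational intervals on which $N_\tau$ is affine. On each of them $P_\tau$ is relatively semiample at both ends, by Lemma \ref{lem:van} and base change. So the ring $\bigoplus H^0(mP_{\tau_j})$, summed over the $(m,j)$ with $\tau_j$ in the interval, is finitely generated. This is Zariski's lemma: a sum of semiample line bundles has a semiample tautological bundle on its projectivization. The ring is integral over the subring in which $j=1$ is omitted, so that subring is finitely generated too. These subrings generate $\gr\cR$. Hence $\cR$ is finitely generated.
\end{proof}

\section{Broken elliptic surfaces}

In this section the ground field is algebraically closed. In \S\S\ref{sec:stab} and \ref{sec:comp}, $W$ is stable, and we write $\cR=\cR_s(W)$, $Y=Y_s(W)$ and $U=X\setminus Q$. Let $Q_v$ be the part of the section over $v$.

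\subsection{Stability}\label{sec:stab}

\begin{theorem}\label{thm:stable}
The surface $Y$ contains $U$ as a dense open subset. Each curve in $Y\setminus U$ is the birational transform of some $Q_v$ or $F_T$. Let $\Delta$ be the closure of $B|_U$, plus these curves with coefficients $s$ and $\alpha_T$ respectively. Then $(Y,\Delta)$ is a stable pair, and $\cO_Y(m)=\cO(m(K_Y+\Delta))$ for divisible $m$.
\end{theorem}

\begin{proof}
Let $\nu$ range over the divisorial valuations $Q_v$ and $F_T$. For $\sigma\in H^0(U,mM)$, let $\nu(\sigma)$ be the order of the form $\sigma$ along $\nu$, plus $ms$ or $m\alpha_T$ respectively. By \S\ref{sec:tails},
\[
\cR_m=\{\sigma\in H^0(U,mM):\nu(\sigma)\ge0\text{ for all }\nu\}.
\]
Let $\sigma\in\cR$ be homogeneous of positive degree, and let $U_\sigma$ be its non-vanishing locus in $U$. Then
\begin{equation}\label{eq:chart}
\cR_{(\sigma)}=\{f\in\cO(U_\sigma):\nu(f)\ge0\text{ for all }\nu\text{ with }\nu(\sigma)=0\}.
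\end{equation}
Indeed, for $f$ on the right and $k$ large, $\sigma^kf$ extends to $U$ and satisfies all the inequalities.

Take for $\sigma$ the pull-back of a section of the ample bundle $mD_1$. Then all $\nu(\sigma)$ are positive, because $s>0$ and $w_T(1)>1$. Also $U_\sigma$ is affine. So $U$ is an open subset of $Y$. It is dense and $Y$ is reduced, because $\cR$ embeds in the ring of sections over $U$.

By \eqref{eq:chart}, $Y$ is integrally closed in $U$. The $S_2$-hull of $Y$ is finite over $Y$ and is an isomorphism over $U$. So $Y$ is $S_2$.

Let $y\notin U$ be a point of codimension one, and let $\sigma$ not vanish at $y$. Localize \eqref{eq:chart} at $y$. We find that $\cO_{Y,y}$ is cut out of its total ring of fractions by those $\nu$ which are centred at $y$ and have $\nu(\sigma)=0$. So it is a DVR, and it is the ring of one such $\nu$.

Together with Lemma \ref{lem:X}, this shows that $Y$ is demi-normal, and that each $\sigma\in\cR_m$ generates $\cO(m(K_Y+\Delta))$ wherever it does not vanish. Each such $\sigma$ is logarithmic, being a section of $m(K_X+B)$ on the slc pair $(X,B)$. So $(Y,\Delta)$ is slc and $K_Y+\Delta$ is ample.
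\end{proof}

\subsection{The components}\label{sec:comp}

Let $X_v$ be the coarse space of the fibration over the normalization of $v$, and let $\tau_v$ be the least $\tau\in[1-s,1]$ with $d_v(\tau)\ge0$. Suppose $T$ is attached to $v$ and $\lambda_T>0$. Then $F_T$ is the monomial valuation at the point of $Q$ over $p_T$ with weights $1$ on $t$ and $\lambda_T$ on the chart coordinate $x'/y'$. So it is extracted by a weighted blow-up.

\begin{theorem}\label{thm:components}
Let $Y_v$ be the component of $Y$ birational to $X_v$. Let $X_v'\to X_v$ extract $F_T$ for each $T$ attached to $v$ with $w_T(\tau_v)<1$.
\begin{enumerate}
\item The birational map $X_v'\to Y_v$ is a morphism. It contracts $Q_v$ if and only if $d_v(1-s)\le0$, and it contracts no other curve.
\item We have $(K_Y+\Delta)^2\cdot Y_v=2\int_{\tau_v}^1d_v(\tau)\,d\tau$.
\item Suppose $d(1-s)>0$. Let $C'=\Proj\bigoplus_mH^0(mP_{1-s})$, the curve obtained by contracting the components with $d_v(1-s)\le0$. Then $U\to C'$ extends to $Y$.
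\end{enumerate}
\end{theorem}

\begin{proof}
Let $W_v$ be the restriction of $W$ to the normalization of $v$, with all special points as legs. Give $p_T$ the numbers $(\alpha_T,\lambda_T)$. Give the other special points $\alpha=1$ and any compatible $\lambda>0$. Then $W_v$ is stable, and its function $d$ is $d_v$.

By Lemma \ref{lem:van}, $[\tau_v,1]\subset I$, and on this interval $P_\tau$ is semiample and restricts to the $P_\tau$ of $W_v$. By Zariski's lemma, $\gr\cR_s(W_v)$ is a finite module over $\gr\cR$. So $Y_s(W_v)\to Y_v$ is a finite birational morphism, and for (1) and (2) we may assume $W=W_v$.

Part (2) follows from $\dim\cR_m=\sum_j\dim V_{m,j}=m^2\int_{\tau_v}^1d_v+O(m)$.

By the proof of Theorem \ref{thm:stable}, $\nu$ is a curve on $Y$ if and only if the graded domain $\cR/\{\nu>0\}$ has a piece of dimension at least $2$. For $\nu=Q_v$ its pieces are the $V_{m,sm}$. So the condition is $d_v(1-s)>0$.

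For $\nu=F_T$, equality in \eqref{eq:ring} is possible only if $\tau_j\ge\tau_v$ and $w_T(\tau_j)\le1$. If $w_T(\tau_v)\ge1$, at most one $j$ qualifies, and the pieces have dimension at most $1$. If $w_T(\tau_v)<1$, choose two rational values of $\tau$ in $(\tau_v,1)$ with $w_T(\tau)<1$. By semiampleness and Proposition \ref{prop:ring}, for divisible $m$ each is the $\tau_j$ of a section whose leading coefficient gives equality in \eqref{eq:ring}. The restrictions of these two sections to $F_T$ have poles of different orders at infinity, so they are independent.

Thus $Y$ and $X_v'$ have the same curves, except possibly for $Q_v$. Both contain $U$ and are normal outside it. By Zariski's main theorem $X_v'\to Y$ is a morphism. This proves (1).

For (3), return to a general $W$. By (1), each $Y_s(W_v)$ maps to $C'$: either it equals $X_v'$, or $v$ is contracted in $C'$. So the closure of the graph of $U\to C'$ is finite over $Y$. It equals $Y$, since $Y$ is integrally closed in $U$.
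\end{proof}

\begin{remark}
Take $s=1$, $A=0$, $g\ge2$ and no legs. Then $C'$ is the Deligne--Mumford stable model of the base. The cases $d_v(0)>0$, $d_v(0)=0$ and $d_v(0)=-1$ correspond to La Nave's log-standard components and his pseudoelliptic components of types II and I. The curves $F_T$ are the ones created by his flips.
\end{remark}

\subsection{Log canonical models of weighted pairs}\label{sec:lcmodels}

The {\bf log canonical ring} of a weighted pair $(X,sQ+\pi^*A)$ is the ring of logarithmic sections of the $m(K_X+sQ+\pi^*A)$. If the pair is slc, these are all the sections. If $X$ is normal, it is the log canonical ring of a log resolution with its reduced exceptional divisor, as in \cite{AB2}. The pair is of {\bf log general type} if the graded pieces of this ring grow quadratically.

\begin{proposition}\label{prop:lcmodel}
The log canonical ring of a weighted pair of log general type is $\cR_s(W)$ for a stable $W$ with smooth base curve.
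\end{proposition}

\begin{proof}
By Lemma \ref{lem:types}, only finitely many points have $\lambda_p+\mult_pA>1$. Make each of them a leg with the numbers $(\mult_pA,\lambda_p)$, remove it from $A$, and take the twisted model there. This gives a prestable $W$, whose only tails are its legs.

By \S\ref{sec:tails}, $\cR_m$ consists of the sections of $m(K_X+sQ+\pi^*A)$ with poles of order at most $m$ along the twisted fibres. By Lemma \ref{lem:X}, these are exactly the logarithmic sections.

Quadratic growth forces $\deg D_\tau>0$ for some $\tau\in[0,1]$. If $\deg\cL\ge0$, then $\deg D_1>0$. If $\deg\cL<0$, then \eqref{eq:hodge} gives $\deg\omega^{\log}>0$ and $\deg D_1\ge\frac12\deg\omega^{\log}$. So $W$ is stable.
\end{proof}

\section{The stable reduction theorems}

\subsection{Stable reduction for pairs}

\begin{theorem}\label{thm:pairs}
Let $R$ be any DVR, and let $W$ be a stable twisted Weierstrass surface over $K$. After a finite extension, the following hold for every rational $s\in(0,1]$.
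\begin{enumerate}
\item The surface $W$ has a stable extension over $R$, unique up to unique isomorphism. Call its central fibre $W_0$.
\item The pair $Y_s(W)$ extends to a unique stable family $\cY$, and its central fibre is $Y_s(W_0)$.
\item If $d(1-s)>0$, the maps of Theorem \ref{thm:components}(3) on the two fibres come from a morphism $\cY\to\cC'$ to a flat family of curves.
\end{enumerate}
These constructions commute with further extensions of $R$.
\end{theorem}

\begin{proof}
Take an extension as in Theorem \ref{thm:Wlimit}, and put $\cY=\Proj\cR$ with $\cR$ as in Proposition \ref{prop:ring}. It is flat and projective, and its fibres are the Cohen--Macaulay surfaces $Y_s(W)$ and $Y_s(W_0)$. Let $\cU$ be the complement of the section in the coarse space of $\fX$. The map $\cU\to\cY$ is an open immersion, because it is one on each fibre.

Let $\Delta$ be the closure of the generic boundary. It contains no double curve of the central fibre, since these curves meet $\cU$, where $\Delta$ lies over $A$ and the legs. The sheaves $\cO_\cY(m)$ and $\cO(m(K_{\cY/R}+\Delta))$ agree on the generic fibre, and on $\cU$ away from the fibres over special points. What is left has codimension two, so they agree everywhere. Restricting a generating form to the central fibre shows that $\Delta$ restricts to the boundary of Theorem \ref{thm:stable}. So $\cY$ is a stable family. It is unique by Lemma \ref{lem:unique}. This proves (2).

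For (3), put $\cC'=\Proj\bigoplus_mH^0(mP_{1-s})$. It commutes with base change by Lemma \ref{lem:van}. Let $\Gamma\subset\cY\times_R\cC'$ be the closure of the graph of $\cU\to\cC'$. Its generic fibre is the graph of the generic map, and its central fibre contains the graph of the central map. For the ample class $K+\Delta+P_{1-s}$, both graphs have degree $(K+\Delta)^2+2s\,d(1-s)$. So the central fibre of $\Gamma$ has no other component, and $\Gamma\to\cY$ is finite. It is an isomorphism in codimension one, hence an isomorphism.

It remains to prove uniqueness in (1). By Lemma \ref{lem:unique}, two stable extensions of $W$ give the same lattices $\cR_m$ for large divisible $m$. The part with $j=0$ is $H^0(mD_1)$, so they have the same coarse base curve $\cC$. By (O1) and (O2), the two fibrations agree at the generic points of the special fibre. So they agree outside finitely many closed points of $\cC$.

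The push-forwards of the $\cL^i$ to $\cC$ are $S_2$, so they agree everywhere. Since the stabilizers act faithfully on $\cL$, the twisted curve is the quotient of $\Spec_\cC\bigoplus_{i\in\ZZ}\cL^i$ by $\mathbb G_m$. So the twisted curves agree. Finally, the isomorphism of fibrations is locally a change of coordinates, and its entries extend across points of codimension two.
\end{proof}

\subsection{Stable reduction of triples}

\begin{corollary}\label{cor:triples}
Let $X\to C$ be a Weierstrass fibration over a smooth projective curve over $K$, whose generic fibre is smooth or geometrically nodal, with all $\lambda_p\le1$. Let $f=j\circ\pi:X\to\PP^1$, and suppose that $K_X+Q+f^*\cO(3)$ is ample. After a finite extension, $(X,Q,f)$ extends to a flat family $(\cY,\mathcal Q,f)$ with slc fibres, on which $K_{\cY/R}+\mathcal Q+f^*\cO(3)$ is $\QQ$-Cartier and ample. The central fibre is a broken elliptic surface.
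\end{corollary}

\begin{proof}
Intersecting with $Q$ gives $2g-2+3\deg j>0$. Take a prestable extension to which $j$ extends. As in Theorem \ref{thm:Wlimit}, contract the unstable components on which $j$ is constant.

After a finite extension, choose $c_1,\dots,c_N\in\PP^1(R)$ with distinct general reductions, and put $A=\frac3N\sum j^*c_i$. For $N$ large, $A$ has multiplicities at most $1/2$, at non-special points with $\lambda_p\le1/2$. So the family is prestable with this $A$. It is stable, since $\deg_vA\ge3$ wherever $j$ is nonconstant. For the same reason $d_v(0)>0$ on those components, so $j$ descends to $\cC'$.

Apply Theorem \ref{thm:pairs} with $s=1$. The generic fibre is $X$, the map $f$ extends, and $\Delta=\mathcal Q+\frac3N\sum f^*c_i$. Now drop the last term from the boundary.
\end{proof}

\subsection{The moduli stack}

Fix the genus, the degree of $\cL$, the weights of $A$, and the numbers $(\alpha_p,\lambda_p)$ at the legs. Let $\fM$ be the stack of stable twisted Weierstrass surfaces with these data.

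\begin{theorem}\label{thm:proper}
The stack $\fM$ is algebraic and proper over $\ZZ$. For each $s$ it carries a flat projective family with fibres $Y_s(W)$.
\end{theorem}

\begin{proof}
Twisted curves form an algebraic stack locally of finite type over $\ZZ$ \cite[Appendix A]{AOV}. A Weierstrass fibration is a map to the quotient of $\mathbb A^5$ by the group of coordinate changes. Maps from a proper flat stack to such a quotient form an algebraic stack locally of finite presentation \cite[Theorem 1.2]{HR}. We show that stability is an open condition. This is clear for (P1) and for the positivity of $D_1$, so we treat (P2).

\emph{Constructibility.} Take a family over an integral base. After a generically finite base change and shrinking, the components and the special points spread out. A translation trivializing a generic equation spreads out too. If there is none, spread out $\delta$, its zeros, and optimal equations at these zeros and at the points of $A$. Elsewhere $\lambda_p\le1/2$. So (P2) holds everywhere or nowhere on an open subset of the base.

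\emph{Generization.} Take a family over a DVR $R$ with prestable central fibre. Let $p$ be a non-special point of the generic fibre, which we may assume rational, and let $p_0$ be its specialization.

Suppose $p_0$ is not special. Expand a local equation $a$ in $R[[t]]$, where $t$ vanishes along the closure of $p$. If $\lambda_p\ge\lambda$ for a finite $\lambda$, then after a finite extension there is a translation $h$ with $\ord_t(ha)\ge\lambda$. Composing with a translation of order at least $\lambda$, we may assume that $h_i\in K[t]$ has degree less than $i\lambda$. If $h$ were not integral, scaling and reducing would give $\bar h$ with $\ord_t\bar h<\lambda$ and $\ord_t(\bar h0)\ge\lambda$. This contradicts \eqref{eq:ultra}. So $h$ is integral, and $\lambda_{p_0}\ge\lambda$. Thus $\lambda_p\le\lambda_{p_0}$, and (P2) holds at $p$.

Suppose $p_0$ is a node or a leg. Then $p$ is not in $A$. Let $u=z^n$ be a coarse coordinate with $u(p)\ne0$, and substitute $u=u(p)(1+t)$. After a constant scaling we get an equation over $R[[t]]$ with reduction $(\bar a_i(1+t)^{i\lambda})$, where $\bar a$ is $n$-stable and $\lambda$ is compatible. By homogeneity, the nontrivial equation $(\bar a_iu^{i\lambda})$ has the same $\lambda_c$ at all points $c\ne0,\infty$. By Lemma \ref{lem:types} this value is at most $1/2$. The previous paragraph now gives $\lambda_p\le1/2$.

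\emph{Boundedness.} Each component has $\deg_vD_1\ge1/m_0$, so there are finitely many dual graphs. The stabilizers have order at most $6$. By \eqref{eq:hodge}, there are finitely many multidegrees of $\cL$. So the pairs $(\fC,\cL)$ are bounded. For a given pair, a fibration consists of a torsor under a group with graded pieces $\cL,\cL^2,\cL^3$, and a section of an iterated affine bundle with pieces $\cL^i$, $i=1,2,3,4,6$. These data are bounded too.

So $\fM$ is of finite type over $\ZZ$. Theorem \ref{thm:pairs}(1) and its proof give the valuative criteria for separatedness and properness. The family is given by Proposition \ref{prop:ring}.
\end{proof}

\subsection{Two examples}\label{sec:examples}

\begin{example}
Over $\QQ_3$ take $s=1$, $A=0$, $\cL=\cO_{\PP^1}(3)$ and
\[
y^2=x^3+b(t),\qquad b=1+t^7-t^{17}.
\]
This surface has $j=0$ and $18$ cuspidal fibres, one of them at infinity. Its log canonical model has volume $1/3$. Modulo $3$ we have $b'=t^6(1+t^{10})$, which is prime to $b$. So the $18$ points stay distinct, and neither the $j$-map nor the discriminant locus degenerates.

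The stable limit is nevertheless reducible. The reduction $y^2=(x+1)^3+t^7-t^{17}$ is quasi-elliptic, with $\lambda_0=7/6$ and $\lambda_p\le1/3$ elsewhere. The substitution
\[
t=3^{3/14}t',\qquad x=-1+3^{1/2}x',\qquad y=3^{3/4}y'
\]
gives a second component $y'^2=x'^3+x'+t'^7$, whose fibres over the affine line are smooth and supersingular. The annulus between the two is good, with $\lambda=7/6$ and leading equation $y^2=x^3+1$. So $W_0$ has two components, with $\ell_v=11/6$ and $7/6$, joined at a node with stabilizer $\bmu_6$. Their values of $\tau_v$ are $2/3$ and $6/7$. By Theorem \ref{thm:components}, the limit has a quasi-elliptic component of volume $13/42$ and a supersingular one of volume $1/42$. Both sections are contracted.
\end{example}

\begin{example}
Over $\ZZ_2$ take $\cL=\cO_{\PP^1}(1)$ and $y^2=x^3+tx^2+2$. Mark three disjoint sections of the base with weight $1/2$. The generic fibre is a rational elliptic surface. The reduction has $\lambda_p=1/2$ everywhere and $\deg D_1=1/2$, so it is stable. It falls under Lemma \ref{lem:types}(c). Hence the stable limit has a curve of inseparable nodes.
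\end{example}

\end{document}
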